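\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[letterpaper,margin=1in]{geometry}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{question}[theorem]{Question}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\E}{\mathbb E}
\renewcommand{\Pr}{\mathrm P}
\newcommand{\rel}{t_{\mathrm{rel}}}
\newcommand{\mix}{t_{\mathrm{mix}}}
\newcommand{\tls}{t_{\mathrm{LS}}}
\newcommand{\la}{\lambda}
\newcommand{\cE}{\mathcal E}
\newcommand{\cL}{\mathcal L}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cV}{\mathcal V}
\newcommand{\cB}{\mathcal B}
\newcommand{\capa}{\operatorname{cap}}
\newcommand{\Var}{\operatorname{Var}}
\renewcommand{\epsilon}{\varepsilon}

\begin{document}

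\title{A characterization of cutoff up to comparison of Dirichlet forms via hitting times and Hardy inequalities}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The product condition $\rel=o(\mix)$ is necessary for total-variation cutoff of reversible Markov chains, but it is not sufficient. We show that it is always sufficient after an asymptotically negligible change of the Dirichlet form: every sequence satisfying it can be given cutoff while keeping the stationary distribution and changing the energy of each function by a factor $1+o(1)$. We also find all the times at which a sequence with comparable Dirichlet forms can have cutoff. They are the times $t$ with $\rel=o(t)$ and $t=O(\theta)$, where $\theta$ is an integral of stationary hitting times. As an application, we determine up to constant factors the largest and the smallest total-variation and $L_2$ mixing times among the chains comparable to any given one.
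\end{abstract}

\section{Introduction}

A sequence of Markov chains has \emph{cutoff} if its distance from equilibrium falls from near $1$ to near $0$ within a negligible fraction of the mixing time. For reversible chains, cutoff forces the relaxation time to be of smaller order than the mixing time. Peres proposed this \emph{product condition} as a criterion for cutoff. The criterion is correct in $L_p$ for $p>1$ \cite{CSC}. In total variation it is correct for birth and death chains \cite{DLP} and for trees \cite{BHP}, while examples of Aldous and of Pak show that it fails in general (see \cite[Chapter 18]{LP}).

Pak's example starts from any sequence with cutoff and adds rare jumps to equilibrium. This destroys the cutoff and changes the Dirichlet form only by a factor $1+o(1)$. We prove a converse: \emph{every} sequence satisfying the product condition is within a factor $1+o(1)$ of a sequence with cutoff. No assumption is made on degrees, symmetry or curvature.

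The proof also bears on Kozma's question \cite{Kozma} of whether mixing is a geometric property, which was one motivation for the hitting time characterization of $L_2$ mixing by Hermon and Peres \cite{HP}. It is known that chains with comparable Dirichlet forms can have mixing times of different orders \cite{DP,Hermon}. We find the extent of this freedom for each individual chain.

\subsection{A characterization of the possible cutoff times using hitting times}

By a \emph{chain} we mean an irreducible reversible continuous-time Markov chain on a finite set $\Omega$ with $|\Omega|\ge2$. It is specified by its stationary distribution $\pi$ and by symmetric conductances $c(x,y)\ge0$, and it jumps from $x$ to $y$ at rate $c(x,y)/\pi(x)$. Its Dirichlet form is
\[
\cE(f):=\frac12\sum_{x,y}c(x,y)(f(x)-f(y))^2 .
\]
A second chain is \emph{$M$-comparable} to the first if it has the same $\Omega$ and $\pi$, and
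\[
\cE(f)/M\le\cE'(f)\le M\cE(f)\qquad\text{for all }f\in\mathbb R^\Omega .
\]
Primes always refer to the second chain. This is the relation used in the comparison method \cite{DSC93} and in spectral sparsification. It preserves, up to the factor $M$, all eigenvalues, effective resistances, cut sizes and total jump rates, as well as the Log-Sobolev constant.

Let $P_t$ be the semigroup, $\la$ the spectral gap and $\rel:=1/\la$. Write $d(t):=\max_x\|P_t(x,\cdot)-\pi\|_{\mathrm{TV}}$ and $\mix:=\min\{t:d(t)\le1/4\}$. A sequence of chains has \emph{cutoff at time $t_n$} if $d_n((1-a)t_n)\to1$ and $d_n((1+a)t_n)\to0$ for every $a\in(0,1)$. We omit the index $n$ from the parameters of the chains.

Let $T_A$ be the hitting time of $A\subset\Omega$. Our results are expressed in terms of
\begin{equation}\label{eq:theta}
\theta:=\int_0^1H(v)\,dv,\qquad\text{where}\qquad H(v):=\max\{\E_\pi[T_A]:\pi(A)\ge v\}.
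\end{equation}
By \eqref{eq:extremal} below, $\theta$ too is preserved up to the factor $M$.

\begin{theorem}\label{thm:cutoff}
For every sequence of chains the following are equivalent.
\begin{itemize}
\item[(i)] Some $(1+o(1))$-comparable sequence has cutoff.
\item[(ii)] Some $O(1)$-comparable sequence satisfies the product condition.
\item[(iii)] $\rel=o(\theta)$.
\end{itemize}
Moreover, some $O(1)$-comparable sequence has cutoff at time $t_n$ if and only if
\begin{equation}\label{eq:times}
\rel=o(t_n)\qquad\text{and}\qquad t_n=O(\theta).
\end{equation}
If in addition $t_n=o(\theta)$, this sequence can be taken to be $(1+o(1))$-comparable.
\end{theorem}

Theorem \ref{thm:cutoff} follows from a statement about a single chain. The window $\sqrt{t\,\rel}$ in it matches the bound for birth and death chains in \cite{DLP}.

\begin{theorem}\label{thm:main}
There is an absolute constant $C$ such that every chain satisfies $\mix\le C\theta$. Conversely, for every $\epsilon\in(0,1]$ there is a constant $C_\epsilon$ with the following property. For every chain and every $t$ with $\rel\le t\le\theta/C_\epsilon$, some $(1+\epsilon)$-comparable chain satisfies
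\begin{equation}\label{eq:window}
d'(t-s)\ge1-\frac{C_\epsilon\sqrt{t\,\rel}}s\qquad\text{and}\qquad d'(t+s)\le\frac{C_\epsilon\sqrt{t\,\rel}}s\qquad\text{for all }0<s\le t.
\end{equation}
\end{theorem}

\begin{remark}
The new chain generally has edges which the original one lacks, and it need not inherit its symmetries. Thus we do not settle the question of whether bounded degree transitive expanders themselves have cutoff, nor the analogous problem for perturbations of the existing edge weights (see \S\ref{s:open}).
\end{remark}

\subsection{The range of the mixing times}

Write $\nu(f):=\sum_x\nu(x)f(x)$ for a measure $\nu$, and let $\|\cdot\|_2$ be the norm of $L_2(\pi)$. The $L_2$ mixing time and the Log-Sobolev time are
\[
\tau_2:=\min\Big\{t:\max_x\|P_t(x,\cdot)/\pi-1\|_2\le\tfrac12\Big\},\qquad
\tls:=\sup_{f\text{ non-constant}}\frac{\mathrm{Ent}_\pi(f^2)}{\cE(f)},
\]
where $\mathrm{Ent}_\pi(g):=\pi(g\log g)-\pi(g)\log\pi(g)$. Let $0=\la_1<\la_2\le\cdots\le\la_{|\Omega|}$ be the eigenvalues of minus the generator, and put $\sigma:=\max_{k\ge2}(\log k)/\la_k$. The symbol $\asymp$ denotes equality up to absolute constant factors.

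\begin{theorem}\label{thm:range}
For every chain, with suprema and infima taken over all $2$-comparable chains,
\begin{align}
\inf\mix'&\asymp\rel, &\sup\mix'&\asymp\theta,\label{eq:rangeTV}\\
\inf\tau_2'&\asymp\tls+\sigma, &\sup\tau_2'&\asymp\tls+\theta.\label{eq:rangeL2}
\end{align}
\end{theorem}

The $L_\infty$ mixing time lies in $[\tau_2,2\tau_2]$, so \eqref{eq:rangeL2} holds for it as well.

\subsection{Organization of this work}

Two consequences of the main results appear in \S\ref{s:app}. In \S\ref{s:pre} we collect background, bound escape probabilities in terms of $\theta$, and discuss earlier work. The construction is outlined in \S\ref{s:overview} and carried out in \S\ref{s:proofs}, where Theorems \ref{thm:cutoff} and \ref{thm:main} are proved. Theorem \ref{thm:range} is proved in \S\ref{s:range}, and \S\ref{s:open} lists open problems.

\section{Applications}\label{s:app}

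\subsection{Creating cutoff without moving the mixing time}

Since $\mix\le C\theta$, we may take $t_n=\mix$ in Theorem \ref{thm:cutoff}.

\begin{corollary}
A sequence of chains satisfies the product condition if and only if some $O(1)$-comparable sequence has cutoff at the mixing time of the original sequence.
\end{corollary}

For example, bounded degree expanders on $n$ vertices have $\theta$ of order $\log n$, because $\E_\pi[T_A]\le\rel/\pi(A)$ and $\mix$ is of order $\log n$. This includes the expanders without cutoff of Lubetzky and Sly \cite{LS}. For each such family, the possible cutoff times are all the diverging sequences which are $O(\log n)$.

Condition (iii) is strictly weaker than the product condition. The chain which jumps at rate $1$ to a uniform point among $n$ has $\mix\asymp\rel=1$, but $\E_\pi[T_A]=\pi(A^c)/\pi(A)$ and hence $\theta\asymp\log n$.

\subsection{Optimal geometric bounds}

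Call a parameter of chains \emph{geometric} if its values on any two $2$-comparable chains agree up to a fixed factor. Theorem \ref{thm:range} immediately gives the following.

\begin{corollary}
Up to constant factors, $\theta$ is the smallest geometric upper bound on $\mix$. Likewise, $\tls+\theta$ is the smallest geometric upper bound on $\tau_2$, and $\tls+\sigma$ is the largest geometric lower bound on $\tau_2$.
\end{corollary}

For $\emptyset\ne A\subsetneq\Omega$ let $\la(A)$ be the minimum of $\cE(f)/\pi(f^2)$ over non-zero $f$ supported in $A$, and let $\Lambda(v):=\min\{\la(A):\pi(A)\le v\}$. The spectral profile bound of \cite{GMT} is, up to a constant,
\[
\rel+\int_{\min\pi}^{1/2}\frac{dv}{v\Lambda(v)} .
\]
It is geometric, so it is never of smaller order than $\tls+\theta$.

A simplified form of Kozma's example \cite{Kozma} shows that it can be of larger order. Take a star with center $0$ and leaves $1,\dots,n$, where $\pi(k)=\exp(-2^k)$ and $c(0,k)=2^k\pi(k)$ for $k\ge1$. Each interval $[\pi(k),\pi(k-1)]$, $k\ge2$, contributes at least $1/2$ to the integral. On the other hand, $\E_\pi[T_0]\le1/2$, and a set $A$ of leaves with least element $k$ has $\la(A)=2^k$, $\pi(k)\le\pi(A)\le2\pi(k)$ and $\E_\pi[T_A]\le1/2+1/c(0,k)$. Hence $\theta\le3$, and $\tls\le17$ by Fact \ref{fact:HP}.

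\section{Propaedeutics}\label{s:pre}

\subsection{Dirichlet forms and capacities}

Let $\cL f(x):=\sum_yc(x,y)(f(x)-f(y))$, so that $\cE(f,g)=\sum_xg(x)\cL f(x)$. Loops are permitted and have no effect. For $\emptyset\ne A\subsetneq\Omega$, the function $u(x):=\E_x[T_A]$ satisfies $\cL u=\pi$ off $A$. Thus $\cE(u,f)=\pi(f)$ whenever $f$ vanishes on $A$, and Cauchy--Schwarz gives the classical formula (see \cite[Chapter 3]{AF})
\begin{equation}\label{eq:extremal}
\E_\pi[T_A]=\max\{\pi(f)^2/\cE(f):f|_A=0,\ f\not\equiv0\}.
\end{equation}

We use capacities for the chain killed at rate $\la$. Put
\[
\cQ(f):=\cE(f)+\la\pi(f^2),\qquad\Delta f(x):=\cL f(x)+\la\pi(x)f(x).
\]
For $A\neq\emptyset$ let $h_A(x):=\E_x[e^{-\la T_A}]\in(0,1]$. Then $\Delta h_A$ is non-negative and supported in $A$, and
\[
\capa(A):=\sum_x\Delta h_A(x)=\cQ(h_A)=\min\{\cQ(f):f\ge1\text{ on }A\}.
\]
We set $\capa(\emptyset):=0$.

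\begin{lemma}\label{lem:cap}
For $A\ne\emptyset$ we have $\pi(A)\le\rel\capa(A)$ and $\E_\pi[T_A]\le2/\capa(A)$. If $\Delta g\ge0$ everywhere and $g\ge a>0$ on $A$, then $\capa(A)\le a^{-1}\sum_x\Delta g(x)$.
\end{lemma}

\begin{proof}
The first claim is clear. For the second, assume $A\ne\Omega$ and let $u$ be as above. The function $f=1-u/\pi(u)$ equals $1$ on $A$ and has mean zero, so $\cQ(f)\le2\cE(f)=2/\pi(u)$. For the third, $a\capa(A)\le\sum g\,\Delta h_A=\sum h_A\,\Delta g\le\sum\Delta g$.
\end{proof}

\subsection{Mixing times and hitting times}

We use the following standard relations (see \cite{AF,DSC96,LP}):
\begin{equation}\label{eq:standard}
d(t)\ge\tfrac12e^{-t/\rel},\qquad\mix\le\tau_2,\qquad2\rel\le\tls,\qquad\la/2\le\Lambda(1/2)\le\la .
\end{equation}
The first shows that $\mix\ge\rel\log2$ and that cutoff implies the product condition.

The next result is stated in \cite{HP} for chains of jump rate $1$. The general case follows by rescaling time.

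\begin{fact}[{\cite[Theorems 1.1 and 1.2]{HP}}]\label{fact:HP}
Let $A$ range over the sets with $0<\pi(A)\le1/2$. Let $\kappa:=\max_A|\log\pi(A)|/\la(A)$, and let $\rho$ be the least $t$ such that
\[
\Pr_x[T_{A^c}>t]\le\pi(A)+\tfrac12\sqrt{\pi(A)\pi(A^c)}\qquad\text{for all }x\text{ and }A .
\]
Then $\kappa\le\tls\le17\kappa$. For an absolute constant $C$ we have $\tls\le C\tau_2$ and $\tau_2\le C\rho$.
\end{fact}

The following argument is due to Basu, Hermon and Peres \cite{BHP}.

\begin{lemma}\label{lem:BHP}
For all $t,s\ge0$,
\[
d(t+s)\le\max\{\Pr_x[T_B>t]:x\in\Omega,\ \pi(B)\ge1/2\}+2e^{-s/\rel}.
\]
\end{lemma}

\begin{proof}
Fix $A\subset\Omega$, and let $f:=1_A-\pi(A)$ and $f^*:=\sup_{r\ge s}|P_rf|$. Starr's maximal inequality \cite{Starr} states that $\|\sup_{r\ge0}|P_rg|\|_2\le2\|g\|_2$ for all $g$. Taking $g=P_sf$ gives $\|f^*\|_2\le e^{-s/\rel}$. Hence $B:=\{f^*\le2e^{-s/\rel}\}$ has $\pi(B)\ge1/2$. By the strong Markov property, $|P_{t+s}f(x)|\le\Pr_x[T_B>t]+2e^{-s/\rel}$.
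\end{proof}

\subsection{Bounding escape probabilities using $\theta$}

The next estimate is a level set iteration in the manner of De Giorgi and Maz'ya.

\begin{proposition}\label{prop:escape}
If $0<\pi(A)\le1/2$, then for all $x\in\Omega$ and $s\ge0$,
\[
\E_x[T_{A^c}]\le96\theta\qquad\text{and}\qquad\Pr_x[T_{A^c}>96\theta+s]\le e^{-\la(A)s/24}.
\]
\end{proposition}

\begin{proof}
Let $\beta:=\la(A)/24$ and $u(x):=\E_x[e^{\beta T_{A^c}}]$. By the inequalities of Jensen and Markov, it is enough to show that $u\le e^{96\beta\theta}$.

As $\beta<\la(A)$, the function $u$ is finite. It satisfies $u\ge1$, $u=1$ off $A$, and $\cL u(x)=\beta\pi(x)u(x)$ on $A$. For $k\ge1$ let $a_k:=\min\{a:\pi(u>a)\le2^{-k}\}$. Then $a_1=1$, $\pi(u\ge a_k)\ge2^{-k}$, and $a_k=\max u$ for large $k$.

If $a_{k+1}=a_k$, set $z_k:=0$. Otherwise set
\[
f:=\min\Big(1,\frac{(u-a_k)_+}{a_{k+1}-a_k}\Big),\qquad z_k:=\frac{2^{-k}}{\cE(f)}.
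\]
This $f$ is supported in $A$ and equals $1$ on a set of measure at least $2^{-k-1}$. Therefore $z_k\le2/\la(A)$, that is, $\beta z_k\le1/12$. Applying \eqref{eq:extremal} to $1-f$ gives $z_k\le4\cdot2^{-k}H(2^{-k-1})$. As $H$ is non-increasing, $\sum_kz_k\le16\theta$.

Since $(a_{k+1}-a_k)\cE(f)\le\cE(u,f)\le\beta\pi(u1_{\{u>a_k\}})$, we have
\[
a_{k+1}-a_k\le\beta z_k\sum_{j\ge k}2^{k-j}a_{j+1}.
\]
Suppose that $a_{j+1}\le\frac32a_j$ for all $j>k$, which is true for large $k$. Then the sum is at most $4a_{k+1}$, and so $a_{k+1}/a_k\le(1-4\beta z_k)^{-1}\le\min(\frac32,e^{6\beta z_k})$. By downward induction this holds for every $k$. Multiplying over $k$ completes the proof.
\end{proof}

The quantity $1/\la(A)$ is the mean of $T_{A^c}$ from a quasi-stationary distribution. So \eqref{eq:standard} and Proposition \ref{prop:escape} give $\rel\le96\theta$. The proposition also gives $\rho\le96\theta+24\kappa$. By Lemma \ref{lem:BHP} and Fact \ref{fact:HP}, for an absolute constant $C$,
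\begin{equation}\label{eq:upper}
\mix\le C\theta\qquad\text{and}\qquad\tau_2\le C(\theta+\tls).
\end{equation}

\subsection{Related work}

Basu, Hermon and Peres \cite{BHP} characterized cutoff by the concentration of hitting times of large sets. They also treated chains which resemble birth and death chains, and the chain built below has a similar layered structure. Sufficient conditions for cutoff which strengthen the product condition are given by Salez \cite{Salez} and by Pedrotti and Salez \cite{PS}.

The closest earlier result on creating cutoff is that of Hermon, Sly and Sousi \cite{HSS}: adding a random perfect matching to a connected bounded degree graph produces cutoff. That operation turns the graph into an expander, so the Dirichlet forms stay comparable only if it was one already.

Particular examples in which mixing times or cutoff are sensitive to small changes were constructed in \cite{DP,Hermon,HK,HP2}. Addario-Berry and Roberts \cite{ABR} gave upper bounds which are robust under bounded changes of the edge weights.

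By \eqref{eq:extremal}, $\theta$ is a form of Maz'ya's isocapacitary integral \cite{Mazya}. Cianchi and Maz'ya \cite{CM} used that integral to bound eigenfunctions on manifolds, and Proposition \ref{prop:escape} is a discrete estimate of the same kind. Obtaining a Hardy weight from the square root of a positive superharmonic function is also a known device; see \cite{DFP} and, for graphs, \cite{KPP}. Here we use the weight to build a new Markov chain.

\section{An overview of our approach}\label{s:overview}

Think of a set $A$ as a trap which holds the chain for a time of order $\pi(A)/\capa(A)$. This is at most $\rel$. If $\theta\gg\rel$, there are many traps with rapidly increasing capacities whose holding times add up to a constant fraction of $\theta$. The original chain may visit only one of them. We make the new chain pass through a layer around each trap in turn, so that its mixing time is a sum of many weakly dependent terms.

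\begin{itemize}
\item[Step 1:] Combine the potentials $h_A$ of the traps into a function $\psi$, and cut $\Omega$ into layers according to the size of $\psi$. The measure $\mu=2\Delta\psi/\psi$ satisfies a Hardy inequality, and its mass grows rapidly from layer to layer.
\item[Step 2:] Delete the edges along which $\psi$ changes by a large factor. Their energy is close to the variance with respect to a certain measure $m$, comparable to $\mu$. Restore this variance by jumps which resample the position from $m$ in the same or an adjacent layer.
\item[Step 3:] Show that the new chain resamples with probability bounded below whenever it crosses a layer. This is a Harnack inequality. It implies that the time $T$ needed to reach the last layer is concentrated, and that its mean from the first trap is at least of order $\theta$.
\item[Step 4:] Merge the first layers one at a time. Each merger changes the mean of $T$ by $O(\rel)$, so we can stop near any prescribed value.
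\end{itemize}

\section{Proofs of the main results}\label{s:proofs}

Fix $\epsilon\in(0,1]$ and put $R:=1000/\epsilon$. In this section $C$ denotes a constant which depends only on $\epsilon$ and may change from line to line. Until \S\ref{s:end} we fix a chain and a time $t$ with
\begin{equation}\label{eq:t}
\rel\le t\le\frac{\theta}{4\log(eR^5)}.
\end{equation}

\subsection{Choosing the traps}

Let $\eta:=\rel/(R^5t)$.

\begin{lemma}\label{lem:traps}
There are non-empty sets $A_1,\dots,A_K$, with $K\ge1$, whose capacities $\gamma_k:=\capa(A_k)$ satisfy
\[
\gamma_{k+1}\ge R^5\gamma_k\quad(k<K),\qquad\gamma_K\le\eta\la,\qquad\sum_{k=1}^K\frac{\pi(A_k)}{\gamma_k}\ge\frac\theta C .
\]
\end{lemma}

\begin{proof}
Let $V(s):=\max\{\pi(A):\capa(A)\le s\}$. By Lemma \ref{lem:cap}, $V(s)\le\min(1,s/\la)$, and $H(v)>r$ implies $v\le V(2/r)$. Hence
\[
\theta\le\int_0^\infty V(2/r)\,dr=2\int_0^\infty\frac{V(s)}{s^2}\,ds\le2\int_0^{\eta\la}\frac{V(s)}{s^2}\,ds+2\rel\log(e/\eta).
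\]
The last term is at most $2t\log(eR^5)\le\theta/2$.

For each $j\ge0$ such that some set has capacity in $(2^{-j-1}\eta\la,2^{-j}\eta\la]$, choose such a set $F_j$ of largest measure. For $s\le\eta\la$ we have $V(s)\le\sum_j\pi(F_j)1_{\{s>2^{-j-1}\eta\la\}}$. Integrating gives
\[
\theta/2\le4\sum_j\pi(F_j)/\capa(F_j).
\]
Keep the residue class of $j$ modulo $\lceil\log_2R^5\rceil+1$ which contributes most to this sum, and list its sets in order of increasing capacity.
\end{proof}

Set $\gamma_{K+1}:=\la$, so that $\gamma_{k+1}\ge R^5\gamma_k$ holds also for $k=K$.

\subsection{A Hardy inequality and two families of barriers}

Put $b:=2R$ and define
\[
g:=\sum_{k=1}^Kb^{-2k}h_{A_k},\qquad\psi:=\sqrt g,\qquad r_{xy}:=\frac{\psi(y)}{\psi(x)},\qquad\mu(x):=\frac{2\Delta\psi(x)}{\psi(x)}.
\]

\begin{lemma}\label{lem:hardy}
For all $x\in\Omega$ and $f\in\mathbb R^\Omega$,
\begin{gather}
\mu(x)\ge\la\pi(x)+\sum_yc(x,y)(1-r_{xy})^2,\qquad\Big|\sum_yc(x,y)(1-r_{xy})\Big|\le\frac{\mu(x)}2,\label{eq:mu}\\
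\mu(f^2)\le2\cQ(f).\label{eq:hardy}
\end{gather}
\end{lemma}

\begin{proof}
The identity $2(1-r)=(1-r^2)+(1-r)^2$ gives
\[
\mu(x)=\frac{\Delta g(x)}{g(x)}+\la\pi(x)+\sum_yc(x,y)(1-r_{xy})^2 .
\]
As $\Delta g\ge0$, the first inequality follows. The sum in the second one equals $\mu(x)/2-\la\pi(x)$, and $0\le\la\pi(x)\le\mu(x)$. Finally,
\[
\cQ(f)-\tfrac12\mu(f^2)=\cE(f)-\cE(\psi,f^2/\psi)=\frac12\sum_{x,y}c(x,y)\psi(x)\psi(y)\Big(\frac{f(x)}{\psi(x)}-\frac{f(y)}{\psi(y)}\Big)^2\ge0.\qedhere
\]
\end{proof}

Call an edge $\{x,y\}$ \emph{short} if $1/R\le r_{xy}\le R$, and \emph{long} otherwise. Let $\cL_{\rm sh}$ be the operator $\cL$ with only the short edges retained. Let $\ell(x)$ be the total conductance of the long edges at $x$. By \eqref{eq:mu}, $\ell\le4\mu$.

For $1\le k\le K$ let $\alpha_k:=b^{-k}/2$ and $U_k:=\{\psi>\alpha_k\}$. Let $U_0:=\emptyset$ and $U_{K+1}:=\Omega$. Since $b>R$, no short edge joins $U_{k-1}$ to $U_k^c$.

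Define $\Phi(s):=0$ for $s\le1$ and $\Phi(s):=1-(2-s)_+^2$ for $s\ge1$. The barriers are
\[
\phi_k:=\Phi(\psi/\alpha_k)\quad(1\le k\le K),\qquad\chi_k:=\Phi(3-2\psi/\alpha_{k-1})\quad(2\le k\le K).
\]
Both take values in $[0,1]$. The function $\phi_k$ equals $1$ on $U_{k-1}\cup A_1\cup\dots\cup A_k$ and vanishes on $U_k^c$. The function $\chi_k$ vanishes on $U_{k-1}$ and equals $1$ on $U_k^c$.

\begin{lemma}\label{lem:barrier}
Let $f$ be $\phi_k$ or $\chi_k$. Then $\cL f\le6\mu$ and $\cL_{\rm sh}f\le10\mu\,1_{U_k\setminus U_{k-1}}$.
\end{lemma}

\begin{proof}
We claim that for each $x$ there is a number $\beta_x\in[-4,4]$ such that
\begin{equation}\label{eq:semiconvex}
f(x)-f(y)\le\beta_x(1-r_{xy})+4(1-r_{xy})^2\qquad\text{for all }y.
\end{equation}
Let $s$ and $s'$ be the arguments of $\Phi$ at $x$ and at $y$. If $s\le1$, take $\beta_x=0$. Otherwise, since $\Phi(s')\ge1-(2-s')_+^2$,
\[
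\Phi(s)-\Phi(s')\le\begin{cases}2(2-s)(s-s')+(s-s')^2&\text{if }1<s\le2,\\(2-s')_+^2&\text{if }s>2.\end{cases}
\]
For $\phi_k$ we have $s-s'=s(1-r_{xy})$, and $(2-s')_+\le2|1-r_{xy}|$ when $s>2$. For $\chi_k$ we have $s-s'=-(3-s)(1-r_{xy})$ with $1<s<3$, and $(2-s')_+\le|s-s'|$ when $s>2$. In each case \eqref{eq:semiconvex} follows.

Summing \eqref{eq:semiconvex} against $c(x,y)$ and using \eqref{eq:mu} gives $\cL f\le6\mu$. Hence $\cL_{\rm sh}f\le\cL f+\ell\le10\mu$.

Now let $x\notin U_k\setminus U_{k-1}$. Either $f(x)=0$, or else, because $\alpha_{k-1}=2R\alpha_k$, the function $f$ equals $1$ at $x$ and across every short edge at $x$. In both cases $\cL_{\rm sh}f(x)\le0$.
\end{proof}

\begin{lemma}\label{lem:mass}
For $1\le k\le K+1$,
\[
\gamma_k/7\le\mu(U_k)\le32\gamma_k\qquad\text{and}\qquad\pi(U_k)\le16\gamma_k\rel .
\]
For $k\le K$ we also have $\cQ(\phi_k)\le224\gamma_k$.
\end{lemma}

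\begin{proof}
For $k=K+1$, Lemma \ref{lem:hardy} gives $\la\le\mu(\Omega)\le2\la$. Let $k\le K$ and $g_k:=\sum_{j\le k}b^{-2j}h_{A_j}$. Since $g-g_k\le b^{-2k}/8$, we have $g_k\ge b^{-2k}/8$ on $U_k$. Moreover $\sum_x\Delta g_k(x)=\sum_{j\le k}b^{-2j}\gamma_j\le2b^{-2k}\gamma_k$. Lemma \ref{lem:cap} yields $\capa(U_k)\le16\gamma_k$. This bounds $\pi(U_k)$, and it bounds $\mu(U_k)$ by \eqref{eq:hardy} with $f=h_{U_k}$. Finally, by Lemma \ref{lem:barrier},
\[
\gamma_k\le\cQ(\phi_k)=\sum_x\phi_k(x)\Delta\phi_k(x)\le7\mu(U_k).\qedhere
\]
\end{proof}

In particular,
\begin{equation}\label{eq:small}
\pi(U_K)\le16\eta\le\min(1/2,\rel/t).
\end{equation}

\subsection{The new chain}

We construct one chain for each $i\in\{1,\dots,K\}$ and choose $i$ at the end. Its \emph{layers} are
\[
D_i:=U_i\qquad\text{and}\qquad D_k:=U_k\setminus U_{k-1}\quad(i<k\le K+1).
\]
Indices of layers always lie in $\{i,\dots,K+1\}$. Define
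\[
m:=\ell+\mu/R,\qquad w_k:=m(D_k),\qquad m_k:=m1_{D_k}/w_k .
\]
Then $\mu/R\le m\le5\mu$. Lemma \ref{lem:mass} gives $\mu(D_k)\ge\gamma_k/8$, and hence
\begin{equation}\label{eq:w}
\gamma_k/(8R)\le w_k\le160\gamma_k,\qquad w_{k+1}\ge R^2w_k .
\end{equation}

The new chain has stationary distribution $\pi$. Its conductances are obtained by deleting the long edges, keeping the short ones, and adding
\[
J(x,y):=m(x)m(y)\times\begin{cases}1/w_{k+1}&\text{if one of }x,y\text{ is in }D_k\text{ and the other is in }D_{k+1},\\1/(Rw_k)&\text{if }x,y\in D_k\text{ and }k\le K,\\1/w_{K+1}&\text{if }x,y\in D_{K+1},\\0&\text{otherwise.}\end{cases}
\]
It is irreducible, and each of its jumps stays within a layer or goes to an adjacent one.

\begin{proposition}\label{prop:compare}
The new chain is $(1+\epsilon)$-comparable to the original one.
\end{proposition}

\begin{proof}
Let $\cE_{\rm lg}$ and $\cE_J$ be the Dirichlet forms of the long edges and of $J$. We show that both are close to
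\[
\cV(f):=m(f^2)-m(f)^2/m(\Omega).
\]

Consider the symmetric bilinear form $\cB(f,h):=m(fh)-\cE_{\rm lg}(f,h)$. We have
\[
\cB(f,f)=\frac{\mu(f^2)}R+2\sum_{\{x,y\}\text{ long}}c(x,y)f(x)f(y).
\]
If $\psi(x)>R\psi(y)$, then $(1-r_{xy})^2\ge1/4$ and $(1-r_{yx})^2\ge R^2/4$. Therefore
\[
2|f(x)f(y)|\le\frac{f(x)^2}R+Rf(y)^2\le\frac4R\big[(1-r_{xy})^2f(x)^2+(1-r_{yx})^2f(y)^2\big].
\]
By \eqref{eq:mu}, $|\cB(f,f)|\le5\mu(f^2)/R$ for all $f$. So $\cB$ has norm at most $5/R$ on $L_2(\mu)$. As $m(f)=\cB(f,1)$ and $m(\Omega)\ge\mu(\Omega)/R$, this gives $m(f)^2/m(\Omega)\le25\mu(f^2)/R$.

Neither $\cV$ nor $\cE_{\rm lg}$ changes when a constant is added to $f$. We may thus assume $\pi(f)=0$, and then \eqref{eq:hardy} gives $\mu(f^2)\le4\cE(f)$. We conclude that
\begin{equation}\label{eq:long}
|\cV(f)-\cE_{\rm lg}(f)|\le120\,\cE(f)/R,\qquad\text{and so}\qquad\cV(f)\le2\cE(f).
\end{equation}

Next let $\bar f_k:=m_k(f)-m_{K+1}(f)$, $v_k:=\Var_{m_k}f$ and $W:=\sum_kw_k(\bar f_k^2+v_k)$. Direct computation gives
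\begin{align*}
\cV(f)&=W-\Big(\sum_{k\le K}w_k\bar f_k\Big)^2\Big/m(\Omega),\\
\cE_J(f)&=\sum_{k\le K}w_k\big[(\bar f_k-\bar f_{k+1})^2+v_k+v_{k+1}+v_k/R\big]+w_{K+1}v_{K+1}.
\end{align*}
By Cauchy--Schwarz and \eqref{eq:w}, $0\le W-\cV(f)\le2W/R^2$. Also by \eqref{eq:w},
\[
\sum_{k\le K}w_k\bar f_{k+1}^2\le R^{-2}\sum_kw_k\bar f_k^2\qquad\text{and}\qquad\sum_{k\le K}w_kv_{k+1}\le R^{-2}\sum_kw_kv_k .
\]
Expanding the squares and applying Cauchy--Schwarz to the cross term, we get $|\cE_J(f)-W|\le3W/R$. Hence $|\cE_J(f)-\cV(f)|\le5\cV(f)/R$. Together with \eqref{eq:long},
\[
|\cE'(f)-\cE(f)|=|\cE_J(f)-\cE_{\rm lg}(f)|\le130\,\cE(f)/R\le\frac\epsilon{1+\epsilon}\,\cE(f).\qedhere
\]
\end{proof}

Suppose that $f$ vanishes on a set of $\pi$-measure at least $1/2$. Then $\la\pi(f^2)\le2\cE(f)$ by \eqref{eq:standard}. Using $\cE\le2\cE'$, $m\le5\mu$ and \eqref{eq:hardy}, we obtain
\begin{equation}\label{eq:dirichlet}
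\pi(f^2)\le4\rel\,\cE'(f)\qquad\text{and}\qquad m(f^2)\le60\,\cE'(f).
\end{equation}

From here until the end of the proof of Theorem \ref{thm:main}, probabilities, expectations and neighbors refer to the new chain. The symbols $\la$, $\rel$ and $\theta$ keep their original meaning.

\subsection{A Harnack inequality}

Let $q_k(x):=\sum_{y\in D_k}J(x,y)$. By the definition of $J$,
\begin{equation}\label{eq:q}
J(x,y)=q_k(x)m_k(y)\quad(y\in D_k),\qquad\sum_kq_k\le2m,\qquad q_k\ge\frac mR\ge\frac{\la\pi}{R^2}\ \text{ on }D_k .
\end{equation}
Let $f=\phi_k$ with $i\le k\le K$, or $f=\chi_k$ with $i<k\le K$. We claim that
\begin{equation}\label{eq:newbarrier}
\cL'f\le11R^2q_k\qquad\text{on }\Omega .
\end{equation}
On $D_k$, Lemma \ref{lem:barrier} gives $\cL'f\le10\mu+2m\le11Rm$, which suffices. If $x\notin D_k$ and $f(x)=0$, then $\cL'f(x)\le0$. If $x\notin D_k$ and $f(x)=1$, then $f=1$ at every neighbor of $x$ outside $D_k$. In this case $J$ contributes at most $q_k(x)$ and the short edges contribute at most $0$.

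Put $p:=1/(12R^2)$ and $\xi:=\sqrt{1-p}$.

\begin{lemma}\label{lem:harnack}
Let $(S,f)$ be $(U_k,\phi_k)$ with $i\le k\le K$, or $(U_{k-1}^c,\chi_k)$ with $i<k\le K$. Suppose that $\cL'h\ge0$ on $S$, and that $h\ge0$ on $S$ and on the layer adjacent to $S$. Then
\[
h\ge p\,m_k(h)f\qquad\text{on }S.
\]
\end{lemma}

\begin{proof}
Let $a:=m_k(h)\ge0$ and $F:=h-paf$. On the layer adjacent to $S$ we have $F=h\ge0$. Suppose that $\min_SF<0$, and let $x\in S$ attain the minimum. Then $F(x)\le F(y)$ for every neighbor $y$ of $x$. Keeping in $\cL'F(x)$ only the $J$-edges into $D_k$, we get
\[
\cL'F(x)\le q_k(x)\big(F(x)-m_k(F)\big)\le q_k(x)\big(F(x)-(1-p)a\big).
\]
On the other hand, \eqref{eq:newbarrier} gives
\[
\cL'F(x)\ge-\tfrac{11}{12}\,a\,q_k(x)\ge-(1-p)a\,q_k(x).
\]
As $F(x)<0$, this forces $q_k(x)=0$. Then $\cL'F(x)\ge0$, so every neighbor of $x$ lies in $S$ and attains the minimum too. By irreducibility $S=\Omega$, a contradiction.
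\end{proof}

\begin{lemma}\label{lem:decay}
Let $h:\Omega\to[0,1]$ vanish on a set of $\pi$-measure at least $1/2$. Suppose that for some layer index $j$ we have $\cE'(h)\le500\gamma_j$ and $\cL'h\le0$ on $U_j^c$. Then $h\le C\xi^{k-j}$ on $D_k$ for all $k\ge j$.
\end{lemma}

\begin{proof}
For $k\ge j$, \eqref{eq:dirichlet} and \eqref{eq:w} give $m_k(h)\le(60\,\cE'(h)/w_k)^{1/2}\le C2^{j-k}$. Let $N_k$ be the maximum of $h$ on $U_k^c$. For $j+2\le k\le K$, apply Lemma \ref{lem:harnack} to $N_{k-2}-h$ with the barrier $\chi_k$. This gives
\[
N_k\le(1-p)N_{k-2}+p\,m_k(h)\le\xi^2N_{k-2}+C2^{j-k}.
\]
Since $2\xi>1$ and $h\le1$, iteration yields $N_k\le C\xi^{k-j}$ for $j\le k\le K$. The claim follows because $D_{k+1}\subset U_k^c$.
\end{proof}

\subsection{Concentration of the hitting time of the last layer}

\begin{lemma}\label{lem:occupation}
Let $\pi(B)\ge1/2$, and let $u_j(x)$ be the expected time spent in $D_j$ before $T_B$, starting from $x$. Then $u_j\le C\rel$ everywhere, and $u_j\le C\rel\,\xi^{k-j}$ on $D_k$ for $k\ge j$. Consequently,
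\begin{equation}\label{eq:last}
\E_x[T_B]\le C\rel\qquad\text{for all }x\in D_{K+1}.
\end{equation}
\end{lemma}

\begin{proof}
Off $B$ we have $\cL'u_j=\pi1_{D_j}$. On $B$ we have $u_j=0$ and $\cL'u_j\le0$. Thus $\cE'(u_j)=\pi(u_j1_{D_j})$. Cauchy--Schwarz, \eqref{eq:dirichlet} and Lemma \ref{lem:mass} give
\[
\cE'(u_j)\le4\rel\,\pi(D_j)\le64\gamma_j\rel^2 .
\]
By \eqref{eq:dirichlet} and \eqref{eq:w}, it follows that $m_j(u_j)\le C\rel$.

Unless $u_j\equiv0$, the strong Markov property shows that $u_j$ attains its maximum at some $x\in D_j\setminus B$. At this point \eqref{eq:q} gives
\[
\pi(x)=\cL'u_j(x)\ge q_j(x)\big(u_j(x)-m_j(u_j)\big)\ge\frac{\la\pi(x)}{R^2}\big(u_j(x)-m_j(u_j)\big).
\]
Hence $u_j\le C\rel$. Now apply Lemma \ref{lem:decay} to $u_j/(C\rel)$. Summing over $j$ gives \eqref{eq:last}.
\end{proof}

Let $T:=T_{D_{K+1}}$. Fix a point $o\in A_1$, the same for all $i$, and note that $o\in D_i$. Let $e_i:=\E_o[T]$ for the chain with index $i$.

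\begin{proposition}\label{prop:conc}
For every $x\in\Omega$,
\[
\E_x[T]\le e_i+C\rel\qquad\text{and}\qquad\Var_x[T]\le C\rel(e_i+\rel).
\]
Moreover, $|\E_x[T]-e_i|\le C(k-i+1)\rel$ for $x\in D_k$.
\end{proposition}

\begin{proof}
By \eqref{eq:small} we may take $B=D_{K+1}$ in Lemma \ref{lem:occupation}. Fix $j\le K$, and let $\omega_k:=\max_{U_k}u_j-\min_{U_k}u_j$. If $i<k<j$, then $\cL'u_j=0$ on $U_k$. Apply Lemma \ref{lem:harnack} with the barrier $\phi_k$ to the two functions
\[
u_j-\min_{U_{k+1}}u_j\qquad\text{and}\qquad\max_{U_{k+1}}u_j-u_j .
\]
Their $m_k$-averages add up to $\omega_{k+1}$, and $\phi_k=1$ on $U_{k-1}$. So $\omega_{k-1}\le(1-p)\omega_{k+1}$, and hence $\omega_k\le C\rel\,\xi^{j-k}$ for $i\le k\le j$.

Let $a_j:=u_j(o)\in[0,C\rel]$. Using the last bound for $j>k$ and Lemma \ref{lem:occupation} for $j\le k$, we find that for $x\in D_k$,
\begin{equation}\label{eq:profile}
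\sum_j\big|u_j(x)-a_j1_{\{j>k\}}\big|\le\beta,\qquad\text{where }\beta=C\rel .
\end{equation}
With $S_k:=\sum_{j>k}a_j$, this gives $|\E_x[T]-S_k|\le\beta$. In particular $|e_i-S_i|\le\beta$. Both claims about the mean follow.

By the Markov property and \eqref{eq:profile}, for $x\in D_k$,
\begin{align*}
\E_x[T^2]&=2\,\E_x\int_0^T\E_{X_r}[T]\,dr\le2\sum_ju_j(x)(S_j+\beta)\\
&\le2\sum_{j>k}a_jS_j+4\beta S_i+2\beta^2\le S_k^2+4\beta S_i+2\beta^2 .
\end{align*}
Since $\E_x[T]^2\ge S_k^2-2\beta S_i$, we get $\Var_x[T]\le6\beta S_i+2\beta^2$.
\end{proof}

\subsection{Tuning the mean}

\begin{proposition}\label{prop:tune}
We have $e_1\ge\theta/C$, $e_K\le C\rel$, and $|e_i-e_{i+1}|\le C\rel$ for $1\le i<K$.
\end{proposition}

\begin{proof}
First take $i=1$. Let $\pi(y)G(x,y)$ be the expected time spent at $y$ before $T$, starting from $x$. Then $G$ is symmetric and non-negative, and it inverts $\cL'$ on functions supported in $U_K$. Since $\phi_j(o)=1$ for all $j\le K$, Lemma \ref{lem:harnack} gives
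\[
m_j(G(\cdot,y))\le G(o,y)/p\qquad(j\le K).
\]
We have $\cL'\phi_k\le0$ off $U_k$. So \eqref{eq:newbarrier} shows that $\cL'\phi_k\le Cm1_{D_{k-1}\cup D_k}$, where $D_0:=\emptyset$. For $y\in A_k$ it follows, using \eqref{eq:w}, that
\[
1=\phi_k(y)=\sum_{z\in U_K}G(y,z)\cL'\phi_k(z)\le C\sum_{z\in D_{k-1}\cup D_k}m(z)G(z,y)\le C\gamma_kG(o,y).
\]
The $\gamma_k$ grow at least geometrically, so $G(o,y)\ge C^{-1}\sum_k1_{A_k}(y)/\gamma_k$ for every $y$. Summing against $\pi$ and using Lemma \ref{lem:traps} gives $e_1\ge\theta/C$.

The bound on $e_K$ is contained in Lemma \ref{lem:occupation}.

For the last claim, let $n\ge3$ be an integer depending only on $\epsilon$, to be chosen shortly. If $K<i+n$, then $e_i$ and $e_{i+1}$ are both at most $Cn\rel$ by Lemma \ref{lem:occupation}. So assume $K\ge i+n$.

Let $h(x):=\Pr_x[T_{U_{i+2}}<T]$ for the chain with index $i$. This function minimizes $\cE'$ among the functions equal to $1$ on $U_{i+2}$ and to $0$ on $D_{K+1}$. Hence $\cE'(h)\le2\cQ(\phi_{i+3})\le500\gamma_{i+3}$. By Lemma \ref{lem:decay} with $j=i+3$, we can choose $n$ so that $h\le1/2$ on $D_{i+n}$.

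Let $F(x)$ be the value of $\E_x[T]$ for the chain with index $i$, minus its value for the chain with index $i+1$. Let $\delta:=e_i-e_{i+1}$. By Proposition \ref{prop:conc}, $|F-\delta|\le Cn\rel$ on $U_{i+n}$. The two chains have the same jump rates from every state outside $U_{i+2}$. Thus $\cL'F=0$ on $U_K\setminus U_{i+2}$, while $F=0$ on $D_{K+1}$. For $x\in D_{i+n}$, optional stopping gives
\[
|\delta|-Cn\rel\le|F(x)|\le h(x)\max_{U_{i+2}}|F|\le\tfrac12\big(|\delta|+Cn\rel\big).
\]
Therefore $|\delta|\le C\rel$.
\end{proof}

\subsection{Proofs of Theorems \ref{thm:cutoff} and \ref{thm:main}}\label{s:end}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The first assertion is in \eqref{eq:upper}. For the second, take $C_\epsilon$ so large that $\rel\le t\le\theta/C_\epsilon$ implies both \eqref{eq:t} and $t\le e_1$. By Proposition \ref{prop:tune}, there is an index $i$ with $|e_i-t|\le C\rel$. The chain with this index is $(1+\epsilon)$-comparable to the original one by Proposition \ref{prop:compare}.

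By Proposition \ref{prop:conc},
\[
\E_o|T-t|\le C\sqrt{t\,\rel}\qquad\text{and}\qquad\max_x\E_x[(T-t)_+]\le C\sqrt{t\,\rel}.
\]
Before time $T$ the chain is in $U_K$. So for $0<s\le t$, Markov's inequality and \eqref{eq:small} give
\[
d'(t-s)\ge\Pr_o[T>t-s]-\pi(U_K)\ge1-C\sqrt{t\,\rel}/s .
\]

Now let $\pi(B)\ge1/2$. The strong Markov property at $T$ and \eqref{eq:last} give $\E_x[(T_B-t)_+]\le C\sqrt{t\,\rel}$ for every $x$. Apply Lemma \ref{lem:BHP} to the new chain, with the times $t+s/2$ and $s/2$. As $\rel'\le2\rel$,
\[
d'(t+s)\le C\sqrt{t\,\rel}/s+2e^{-s/(4\rel)}\le C\sqrt{t\,\rel}/s .
\]
After enlarging $C_\epsilon$ if necessary, these two bounds are \eqref{eq:window}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:cutoff}]
Cutoff implies the product condition, so (i) implies (ii). An $M$-comparable chain satisfies $\rel\le M\rel'$ and, by \eqref{eq:upper} and \eqref{eq:extremal}, $\mix'\le CM\theta$. Hence (ii) implies (iii), and \eqref{eq:times} is necessary.

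Suppose that $\rel=o(t_n)$ and $t_n=o(\theta)$. Let $\epsilon_n\to0$ so slowly that $C_{\epsilon_n}t_n/\theta\to0$ and $C_{\epsilon_n}\sqrt{\rel/t_n}\to0$. Theorem \ref{thm:main} then provides a $(1+\epsilon_n)$-comparable sequence with cutoff at time $t_n$. The choice $t_n=\sqrt{\rel\,\theta}$ shows that (iii) implies (i).

Finally, suppose only that \eqref{eq:times} holds. Choose a constant $L\ge1$ with $t_n/L\le\theta/C_1$ for all large $n$. Theorem \ref{thm:main} with $\epsilon=1$ gives a $2$-comparable sequence with cutoff at time $t_n/L$. Dividing its conductances by $L$ gives a $2L$-comparable sequence with cutoff at time $t_n$.
\end{proof}

\section{Application to the range of the mixing times}\label{s:range}

We now prove Theorem \ref{thm:range}. Each of $\rel$, $\theta$, $\tls$ and $\sigma$ changes by a factor of at most $2$ among the chains considered. For $\sigma$ this follows from the min-max principle.

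\subsection{The suprema}

The upper bounds are \eqref{eq:upper}. If $\theta/\rel$ exceeds a suitable absolute constant, then Theorem \ref{thm:main} with $\epsilon=1$, $t=\theta/C_1$ and $s=t/2$ gives a chain with $\mix'\ge\theta/(2C_1)$. Otherwise the original chain has $\mix\ge\rel\log2\ge\theta/C$. Thus $\sup\mix'\asymp\theta$. The lower bound on $\sup\tau_2'$ follows from $\tau_2'\ge\mix'$ and $\tau_2'\ge\tls'/C$.

\subsection{The infima}

Adding the conductances $\la\pi(x)\pi(y)$ at most doubles $\cE$, and makes the chain jump to equilibrium at rate $\la$. Together with \eqref{eq:standard}, this shows that $\inf\mix'\asymp\rel$.

Averaging the squared $L_2$ distance over the starting point gives
\[
\tfrac14\ge\sum_{j\ge2}e^{-2\la_j\tau_2}\ge(k-1)e^{-2\la_k\tau_2}\qquad(k\ge2).
\]
So every chain has $\tau_2\ge\sigma/2$. With Fact \ref{fact:HP}, this proves the lower bound on $\inf\tau_2'$.

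For the upper bound, we let the chain restart quickly from those states where its heat kernel is large. Define
\[
Z(x):=\log\|P_\sigma(x,\cdot)/\pi\|_2^2\ge0,\qquad\zeta:=\frac{1+Z}{2\tls}.
\]
Then $\pi(e^Z)=\sum_ke^{-2\la_k\sigma}\le\sum_kk^{-2}\le2$. The variational formula for entropy gives $\pi(Zf^2)\le\mathrm{Ent}_\pi(f^2)+\pi(f^2)\log2$. If $\pi(f)=0$, it follows from \eqref{eq:standard} that
\[
\pi(\zeta f^2)\le\frac{\tls+2\rel}{2\tls}\,\cE(f)\le\cE(f).
\]
Add the conductances $\pi(x)\zeta(x)\pi(y)\zeta(y)/\pi(\zeta)$. Their Dirichlet form is $\min_a\pi(\zeta(f-a)^2)\le\cE(f)$, so the resulting chain is $2$-comparable to the original one.

This chain moves like the original chain $X$, except that at rate $\zeta(x)$ it restarts from the distribution $\nu:=\zeta\pi/\pi(\zeta)$. Note that $\|\nu/\pi\|_2^2\le\pi((1+Z)^2)\le2\pi(e^Z)\le4$.

Let $s:=\tls+\sigma$, and let $f\ge0$ satisfy $\|f\|_2=1$. Then $\nu(P'_rf)\le2$ for all $r$. Splitting at the first restart and applying Jensen's inequality, we get
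\[
P_s'f(x)\le2+\E_x\Big[e^{-\int_0^s\zeta(X_r)dr}f(X_s)\Big]\le2+\frac1\tls\int_0^{\tls}\E_x\big[e^{-Z(X_r)/2}P_{s-r}f(X_r)\big]\,dr .
\]
Here $s-r\ge\sigma$, so $P_{s-r}f\le e^{Z/2}$ by Cauchy--Schwarz. Hence $P_s'f\le3$, which means that $\|P_s'(x,\cdot)/\pi\|_2\le3$ for all $x$. The new spectral gap is at least $\la$, and therefore
\[
\tau_2'\le\tls+\sigma+\rel\log6\le2(\tls+\sigma).
\]
This completes the proof of Theorem \ref{thm:range}.\qed

\section{Open Problems}\label{s:open}

\begin{question}
Let $G_n$ be bounded degree graphs on which simple random walk satisfies the product condition. Can one always choose weights in a fixed interval $[1,M]$ on the edges of $G_n$ so that the weighted walks have cutoff?
\end{question}

\begin{question}
If the original chains are transitive and satisfy the product condition, can the comparable chains with cutoff be taken to be transitive?
\end{question}

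\begin{question}
What is the order of the smallest relative entropy mixing time among the chains which are $2$-comparable to a given one?
\end{question}

\end{document}
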